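# Integral cohomology of generic character varieties and of moduli of parabolic Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Betti numbers of the $\mathrm{GL}(r)$-character varieties of punctured Riemann surfaces with generic semisimple local monodromies were conjectured by Hausel–Letellier–Rodriguez-Villegas and computed by Mellit. When the local monodromies are scalar, Groechenig–Shen proved that the integral cohomology is torsion free.

We prove torsion freeness in every genus and rank, for any number of punctures and all eigenvalue multiplicities. For the corresponding moduli spaces of parabolic Higgs bundles, we also show that tautological classes generate the cohomology over $\mathbb Z$. On a very general curve, each cohomology group is a tilting module for the symplectic group at every prime.

## 1. Introduction

### 1.1. Character varieties of punctured surfaces

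Let $C$ be a smooth projective complex curve of genus $g\ge 0$ with distinct points $p_1,\dots,p_k$. Choose semisimple conjugacy classes $\mathcal C_i\subset \mathrm{GL}(r)$, where $\mathcal C_i$ has distinct eigenvalues $\lambda_{ij}$ of multiplicities $\mu_{ij}$. These classes are *generic* if $\prod\lambda_{ij}^{\mu_{ij}}=1$, and if $\prod\lambda_{ij}^{\mu'_{ij}}\neq1$ whenever $0\le\mu'_{ij}\le\mu_{ij}$ and $\sum_j\mu'_{ij}=r'$ for all $i$, with $0<r'<r$. In that case the character variety

$$M_B=\Big\{(A_a,B_a,X_i)\ \Big|\ X_i\in\mathcal C_i,\ \prod_{a=1}^g[A_a,B_a]\prod_{i=1}^kX_i=1\Big\}/\!\!/\mathrm{GL}(r)$$

is smooth [HLR].

Its rational cohomology has been studied extensively. A formula for the Poincaré polynomial was conjectured in [HLR] and proved by Mellit [Me] by counting points over finite fields. Such counts do not detect torsion.

When all $\mathcal C_i$ are scalar, $M_B$ is homeomorphic to a moduli space of Higgs bundles of coprime rank and degree. In this case Groechenig–Shen [GS] showed that there is no torsion. They used the classes of moduli of chains in the Grothendieck ring of varieties.

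Our aim is to determine the groups $H^*(M_B,\mathbb Z)$ for all generic semisimple classes.

### 1.2. Main theorem

**Theorem 1.1** (Theorem 4.4). *For every $g$, $r$, $k$ and every generic tuple of semisimple conjugacy classes, $H^*(M_B,\mathbb Z)$ is torsion free.*

Thus Mellit's formula computes the cohomology of $M_B$ over $\mathbb Z$ and over every field.

### 1.3. Parabolic Higgs bundles

We deduce Theorem 1.1 from a finer statement on the Dolbeault side. Let $M_\xi$ be the moduli space of stable parabolic Higgs bundles of type $\tau=(r,d,\mu)$, with generic weights $\alpha$ and residue eigenvalues $\xi$; see Subsection 2.2. A universal bundle defines a map

$$f\colon M_\xi\to\mathfrak P(\tau)$$

to the stack of parabolic bundles. Put $H=H^1(C,\mathbb Z)$.

**Theorem 1.2** (Theorem 4.2, Theorem 5.4).

*(1) The integral Hodge structure $H^n(M_\xi,\mathbb Z)$ is a direct summand of a finite direct sum of Hodge structures*

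$$\big(\Lambda^{a_1}H\otimes\cdots\otimes\Lambda^{a_r}H\big)(-j).\tag{1.1}$$

*(2) The map $f^*\colon H^*(\mathfrak P(\tau),\mathbb Z)\to H^*(M_\xi,\mathbb Z)$ is surjective.*

Part (2) is due to Markman [Ma1, Ma2] when there are no punctures. With rational coefficients, generation in the parabolic case was studied by Lee–Lee [LL].

Part (1) restricts the Hodge lattices strongly.

**Corollary 1.3** (Theorem 6.1). *Suppose that $g\geq1$ and $C$ is very general. Then $H^n(M_\xi,\mathbb F_p)$ is a tilting module for $\mathrm{Sp}(2g)$, for every prime $p$. The Hodge structure $H^n(M_\xi,\mathbb Z_{(p)})$ is determined by $H^n(M_\xi,\mathbb Q)$.*

### 1.4. The method

As in [GS], we reduce part (1) to the components $F$ of the locus fixed by scaling the Higgs field. We do not compute the classes of these components. Instead we show that the class of the diagonal of $F$ is pulled back from a product of stacks of bundles.

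This use of the diagonal goes back to Ellingsrud–Strømme [ES] and Beauville [Be], and Nakajima [Na] applied it to fixed loci in quiver varieties. It works here because the second Ext group between two graded Higgs bundles in $F$ vanishes. No wall-crossing is needed, which is why arbitrary flags cause no difficulty.

For part (2), we deform to general residues and use the spectral surface of Diaconescu–Donagi–Pantev [DDP] together with Markman's formula for the diagonal. Related arguments appear in [LL] and [MN].

### 1.5. Complements

The proof also gives torsion freeness for cyclic Higgs bundles, including $\mathrm U(p,q)$-Higgs bundles with generic weights (Corollary 4.3).

The ring $H^*(M_\xi,\mathbb Z)$ and its Hodge structure are independent of $\alpha$ and $\xi$. They depend on $d$ only modulo $\gcd(r,\mu_{ij})$ (Corollary 5.2). We do not decide whether the integral Hodge structure depends on this last residue class; see Remark 6.2.

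### 1.6. Notation and convention

Varieties and stacks are over $\mathbb C$. Cohomology has integer coefficients unless stated otherwise. We write $D=\sum p_i$ and $L=\Omega_C(D)$, and we identify $L|_{p_i}$ with $\mathbb C$ by the residue. We allow $k=0$.

The stacks of bundles below are smooth and are exhausted by open quotient stacks of finite type whose complements have arbitrarily large codimension. Chern classes and Hodge structures in a given degree are defined on a sufficiently large such open substack.

## 2. Moduli of parabolic Higgs bundles

In this section, we fix notation and collect the facts about the moduli spaces that are used later.

### 2.1. Parabolic bundles

Fix integers $l_i\ge1$. A *parabolic bundle* is a vector bundle $E$ on $C$ with flags

$$E|_{p_i}=E_{i,1}\supset\cdots\supset E_{i,l_i+1}=0 .$$

We put $\mathrm{gr}_{ij}E=E_{i,j}/E_{i,j+1}$. The *type* of $E$ is $(r,d,\mu)$, where $r=\operatorname{rank}E$, $d=\deg E$ and $\mu_{ij}=\dim\mathrm{gr}_{ij}E$. Subbundles carry the induced flags. We denote by $\mathfrak P(\tau)$ the stack of parabolic bundles of type $\tau$.

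Let $\mathrm{PHom}(E,E')$ be the sheaf of maps sending each $E_{i,j}$ into $E'_{i,j}$. Let $\mathrm{SHom}(E,E')$ be the sheaf of maps sending each $E_{i,j}$ into $E'_{i,j+1}$. The trace pairing gives

$$\mathrm{PHom}(E,E')^\vee\cong \mathrm{SHom}(E',E)(D).\tag{2.1}$$

From now on we fix a type $\tau=(r,d,\mu)$ with all $\mu_{ij}>0$. We also fix weights $0\le\alpha_{i1}<\dots<\alpha_{il_i}<1$. The slope of a type $(r',d',\mu')$ is $(d'+\sum\alpha_{ij}\mu'_{ij})/r'$.

We assume that $\alpha$ is *generic*: no type $(r',d',\mu')$ with $0<r'<r$ and $\mu'\le\mu$ has the same slope as $\tau$. This forces

$$\gcd(r,d,\mu_{ij})=1.\tag{2.2}$$

Conversely, if (2.2) holds, the generic weights form the complement of a locally finite union of hyperplanes.

### 2.2. Higgs fields

Let

$$\mathfrak t=\Big\{\xi=(\xi_{ij})\ \Big|\ \sum\mu_{ij}\xi_{ij}=0\Big\}.$$

A *$\xi$-Higgs bundle* is a parabolic bundle $E$ with a section $\theta$ of $\mathrm{PHom}(E,E)\otimes L$ whose residue acts on $\mathrm{gr}_{ij}E$ by the scalar $\xi_{ij}$. It is *stable* if all nonzero proper $\theta$-invariant subbundles have smaller slope. For the type $\tau$, semistability and stability agree. A nonzero morphism between stable objects of type $\tau$ is an isomorphism, and their endomorphisms are scalars.

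Yokogawa [Y1] constructed the quasi-projective moduli space of semistable pairs $(E,\theta)$ with no condition on the graded residues, and proved that its Hitchin map is proper. The stable $\xi$-Higgs bundles of type $\tau$ form a closed subscheme $M_\xi$ of that space.

The line bundles $\det\mathrm{gr}_{ij}E$, $\det E|_x$ (for a point $x\in C$) and $\det R\Gamma(E)$ on $\mathfrak P(\tau)$ have scalar weights $\mu_{ij}$, $r$ and $d+r(1-g)$. By (2.2), some product $\delta$ of their powers has weight one. Hence a universal family exists. We normalize it so that $\delta$ pulls back to the trivial bundle, and this defines the map $f$.

### 2.3. The Hom complex

For two $\xi$-Higgs bundles $E$, $E'$, consider the complex in degrees $0$ and $1$

$$\mathcal K(E,E')=\big[\mathrm{PHom}(E,E')\to\mathrm{SHom}(E,E')\otimes L\big],\qquad \phi\mapsto\theta'\phi-\phi\theta .$$

By (2.1) and Serre duality,

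$$\mathbb H^0\mathcal K(E,E')=\operatorname{Hom}(E,E'),\qquad \mathbb H^2\mathcal K(E,E')=\operatorname{Hom}(E',E)^\vee ,\tag{2.3}$$

where $\operatorname{Hom}$ denotes morphisms of parabolic Higgs bundles. The complex $\mathcal K(E,E)$ governs the deformations of $E$, see [Y2].

The next lemma will be applied to graded Higgs bundles and to stable sheaves on a surface. In both cases there is a fine moduli space, nonzero morphisms between the objects it parametrizes are isomorphisms, and their endomorphisms are scalars.

**Lemma 2.1.** *Let $E$, $E'$ be two families of such objects over a scheme $Y$, and let $Z\subset Y$ be the equalizer of their classifying maps. Let $K^0\to K^1\to\cdots$ be a complex of vector bundles which computes their derived Hom after any base change. Then*

$$Q=\operatorname{coker}\big((K^1)^\vee\to(K^0)^\vee\big)$$

*is a line bundle on $Z$.*

*Proof.* For $T\to Y$ and a line bundle $J$ on $T$, we have

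$$\operatorname{Hom}(E_T,E'_T\otimes J)=\operatorname{Hom}(Q_T,J).$$

The fibers of $Q$ have dimension at most one. So $Q$ is a line bundle on the subscheme $Z'$ defined by its annihilator.

The identity of $Q$ gives a morphism $E_{Z'}\to E'_{Z'}\otimes Q$ which is nonzero on every fiber. It is therefore an isomorphism, and $Z'\subset Z$. Over $Z$ there is an isomorphism $E_Z\cong E'_Z\otimes J$ for some line bundle $J$. It gives a surjection $Q_Z\to J$, so $Z\subset Z'$. ∎

### 2.4. The scaling action

Fix $\xi\in\mathfrak t$. Let $N$ be the moduli space of triples $(E,\theta,s)$, where $s\in\mathbb A^1$ and $(E,\theta)$ is a stable $s\xi$-Higgs bundle of type $\tau$. Its fiber over $s$ is $N_s=M_{s\xi}$. The group $\mathbb C^*$ acts by $t\cdot(E,\theta,s)=(E,t\theta,ts)$.

**Lemma 2.2.** *The map $s\colon N\to\mathbb A^1$ is smooth. The fixed locus $N^{\mathbb C^*}=M_0^{\mathbb C^*}$ is projective, and $\lim_{t\to0}t\cdot x$ exists for every $x\in N$.*

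*Proof.* The obstruction to lifting $(E,\theta)$ along a small extension over $\mathbb A^1$ lies in $\mathbb H^2\mathcal K(E,E)$. By (2.3), the trace identifies this group with $H^1(\Omega_C)$. It sends the obstruction to the obstruction to lifting $\operatorname{tr}\theta$ with the prescribed residues. The latter vanishes because these residues have sum zero.

The Hitchin map together with $s$ gives a proper equivariant map

$$N\to\bigoplus_{a=1}^rH^0(L^{\otimes a})\times\mathbb A^1 .$$

The weights on the target are positive, which gives the other two assertions. ∎

## 3. Cohomology of the fixed loci

In this section, we prove the analogue of Theorem 1.2 (1) for a connected component $F$ of $M_0^{\mathbb C^*}$. By Lemma 2.2, $F$ is smooth and projective. Let $m=\dim F$.

### 3.1. Graded Higgs bundles

The following is the family version of Simpson's description of the fixed points [Si].

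**Lemma 3.1.** *The universal family over $F$ has a unique decomposition into parabolic bundles*

$$E=\bigoplus_{a\ge0}E_a,\qquad \theta(E_a)\subset E_{a+1}\otimes L,\qquad E_0\ne0 .$$

*Proof.* Consider the pairs $(t,\phi)$, where $\phi$ is an automorphism of the parabolic bundle with $\phi\theta\phi^{-1}=t\theta$. Since $F$ is fixed and the objects are stable, these pairs form a group scheme over $F$ which is an extension of $\mathbb G_m$ by $\mathbb G_m$. It is a torus, so the extension splits étale locally.

A splitting is the same as a grading of $E$ for which $\theta$ has degree one. Two splittings differ by a shift of the grading. Requiring the lowest degree to be zero removes this ambiguity, so the local gradings glue. ∎

Let $\tau_a$ be the type of $E_a$. Forgetting $\theta$ gives a map

$$h\colon F\to\mathfrak B:=\prod_a\mathfrak P(\tau_a).$$

For $E,E'\in F$, the complex $\mathcal K(E,E')$ is graded. Its part of weight zero is

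$$\mathcal K_0(E,E')=\Big[\bigoplus_a\mathrm{PHom}(E_a,E'_a)\to\bigoplus_a\mathrm{SHom}(E_a,E'_{a+1})\otimes L\Big].\tag{3.1}$$

Taking invariants in the tangent space of $M_0$ gives $T_EF=\mathbb H^1\mathcal K_0(E,E)$.

**Lemma 3.2.** *For all $E,E'\in F$, we have $\mathbb H^2\mathcal K_0(E,E')=0$.*

*Proof.* Under (2.3), the dual of this group is the space of Higgs morphisms $\psi\colon E'\to E$ with $\psi(E'_{a+1})\subset E_a$ for all $a\in\mathbb Z$. Such a morphism kills $E'_0\neq0$. It is not an isomorphism, so it is zero by stability. ∎

### 3.2. The class of the diagonal

**Proposition 3.3.** *There is an algebraic class $c\in H^{2m}(\mathfrak B\times\mathfrak B)$ with*

$$(h\times h)^*c=[\Delta_F]\in H^{2m}(F\times F).$$

*Proof.* For $m=0$ take $c=1$, so assume $m>0$. Let $\pi\colon C\times F\times F\to F\times F$ be the projection. By Lemma 3.2, $R\pi_*\mathcal K_0$ is represented by a map of vector bundles $u\colon K^0\to K^1$. Evaluating at a point of the diagonal gives

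$$\operatorname{rank}K^1-\operatorname{rank}K^0=m-1 .$$

By Lemma 2.1, $\operatorname{coker}u^\vee$ is a line bundle on $\Delta_F$. Hence the maximal minors of $u$ cut out $\Delta_F$ as a scheme. Its codimension $m$ is the expected one, so the Porteous formula [Fu, Theorem 14.4] gives

$$[\Delta_F]=c_m(K^1-K^0).$$

The class of $R\pi_*\mathcal K_0$ in K-theory depends only on the two terms of (3.1). These terms do not involve the Higgs fields, so they are defined over $\mathfrak B\times\mathfrak B$. We take for $c$ the $m$-th Chern class of the difference of their direct images. ∎

**Corollary 3.4.** *The map $h^*\colon H^n(\mathfrak B)\to H^n(F)$ is a split surjection of integral Hodge structures.*

*Proof.* The projection $\mathrm{pr}_2\colon F\times\mathfrak B\to\mathfrak B$ is smooth and proper of relative dimension $m$. Hence

$$\sigma(x)=\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*x\cup(h\times\mathrm{id})^*c\big)$$

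defines a morphism of Hodge structures $H^n(F)\to H^n(\mathfrak B)$. By base change, $h^*\sigma$ is the action of the correspondence $(h\times h)^*c=[\Delta_F]$. This action is the identity. ∎

### 3.3. Stacks of bundles

We need the computation of Atiyah–Bott [AB, Section 2] in the following form.

**Lemma 3.5.** *If $\tau'$ has rank $r'$, then $H^n(\mathfrak P(\tau'))$ is a finite direct sum of Hodge structures $(\Lambda^{a_1}H\otimes\cdots\otimes\Lambda^{a_{r'}}H)(-j)$.*

*Proof.* The stack $\mathfrak P(\tau')$ is an iterated Grassmannian bundle over the stack $\mathrm{Bun}$ of vector bundles of the given rank and degree. So it suffices to treat $\mathrm{Bun}$. This stack has the homotopy type of a component of $\mathrm{Map}(C,B\mathrm U(r'))$, and its cohomology is torsion free [AB].

Restriction to the one-skeleton of $C$ gives a fibration whose fiber is $\Omega\mathrm{SU}(r')$. By [AB], the cohomology of the base has a basis consisting of the products of a monomial in the classes $c_a(E|_x)$ and a squarefree monomial in the slant products $c_a(E)/\gamma$. Here $1\le a\le r'$ and $\gamma$ runs through a basis of $H_1(C)$. The cohomology of the fiber is free and is generated by the restrictions of the Chern classes of $R\Gamma(E)$.

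By the Leray–Hirsch theorem, $H^*(\mathrm{Bun})$ is therefore a free module over

$$\bigotimes_{a=1}^{r'}\Lambda^*\big(H(1-a)\big)$$

with a homogeneous basis of algebraic classes. Slant products with $c_a(E)$ and cup products are morphisms of Hodge structures, so the lemma follows. ∎

The ranks of the $\tau_a$ add up to $r$. Combining Corollary 3.4, Lemma 3.5 and the Künneth formula, we obtain:

**Proposition 3.6.** *The Hodge structure $H^n(F)$ is a direct summand of a finite direct sum of Hodge structures* (1.1). *In particular, it is torsion free.*

## 4. Torsion freeness

In this section, we pass from the fixed loci to $M_\xi$, and then to the character variety.

### 4.1. Filtrations by affine bundles

**Lemma 4.1.** *Let $X$ be a smooth variety with open subsets $\emptyset=U_0\subset\cdots\subset U_q=X$. Suppose that each $W_a=U_a\setminus U_{a-1}$ is smooth of pure codimension $c_a$. Suppose also that $W_a$ is an affine space bundle over a smooth projective variety $F_a$ with torsion free cohomology. Then there is an isomorphism of integral Hodge structures*

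$$H^n(X)\cong\bigoplus_aH^{n-2c_a}(F_a)(-c_a).$$

*Moreover, $H^*(\widetilde X)\to H^*(X)$ is surjective for every smooth projective compactification $\widetilde X$ of $X$.*

*Proof.* Consider the Gysin sequence

$$H^{n-1}(U_{a-1})\xrightarrow{\partial}H^{n-2c_a}(F_a)(-c_a)\to H^n(U_a)\to H^n(U_{a-1}).$$

By induction on $a$, the source of $\partial$ is pure of weight $n-1$. The target is pure of weight $n$, so $\partial$ vanishes rationally. The target is also torsion free, so $\partial=0$. Thus the sequence breaks into short exact sequences, and $H^n(U_a)$ is pure of weight $n$.

Let $\Gamma_a\subset F_a\times X$ be the closure of the graph of $W_a\to F_a$. It induces a morphism of Hodge structures

$$H^{n-2c_a}(F_a)(-c_a)\to H^n(X).$$

Since $W_a$ is closed in $U_a$, the restriction of this morphism to $U_a$ is the Gysin map. By the short exact sequences, the sum of these morphisms is an isomorphism. Taking the closures in $F_a\times\widetilde X$ lifts them to $H^n(\widetilde X)$, which proves the last assertion. ∎

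### 4.2. Higgs moduli spaces

**Theorem 4.2.** *For every $s\in\mathbb A^1$, restriction gives an isomorphism $H^*(N)\cong H^*(N_s)$. For every $\xi\in\mathfrak t$, the variety $M_\xi$ satisfies the hypotheses of Lemma 4.1, and $H^n(M_\xi)$ is a direct summand of a finite direct sum of Hodge structures* (1.1).

*Proof.* By Lemma 2.2, the Białynicki-Birula decomposition applies to $N$; see [BB] and [HR, Section 1]. So $N$ has a filtration by open subsets whose strata are the attracting sets $W_F$ of the fixed components $F$. Locally on $F$, the stratum $W_F$ is equivariantly isomorphic to the part of positive weight of the normal bundle.

The function $s$ has weight one. In such a local model it is therefore a linear form on the summand of weight one. This linear form is nonzero at every point of $F$, because $s$ is smooth. Hence $N_s$ meets $W_F$ transversally, and $W_F\cap N_s\to F$ is an affine space bundle.

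It follows that restriction from $N$ to $N_s$ is compatible with the Gysin sequences and is an isomorphism on the cohomology of each stratum. The five lemma gives the first assertion. The others follow from Lemma 4.1 and Proposition 3.6, since $M_\xi=N_1$. ∎

**Corollary 4.3.** *For every finite subgroup $A\subset\mathbb C^*$, the fixed locus $M_0^A$ has torsion free cohomology.*

*Proof.* It is a smooth closed invariant subvariety of $M_0$ with the same $\mathbb C^*$-fixed components. Apply Lemma 4.1 to its Białynicki-Birula decomposition. ∎

For $A=\{\pm1\}$, this locus consists of moduli spaces of parabolic $\mathrm U(p,q)$-Higgs bundles with $p+q=r$.

### 4.3. Character varieties

**Theorem 4.4.** *For generic semisimple conjugacy classes, $M_B$ is homeomorphic to some $M_\xi$ with generic weights. In particular, $H^*(M_B)$ is torsion free.*

*Proof.* Write

$$\lambda_{ij}=\exp(-2\pi\sqrt{-1}\,\alpha^0_{ij}+4\pi b_{ij}),\qquad \alpha^0_{ij}\in[0,1),\quad b_{ij}\in\mathbb R,$$

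and put $\xi_{ij}=\sqrt{-1}\,b_{ij}$. Order the eigenvalues so that $\alpha^0_{ij}$ is weakly increasing in $j$. Since $\prod\lambda_{ij}^{\mu_{ij}}=1$, we have $\xi\in\mathfrak t$, and $d=-\sum\alpha^0_{ij}\mu_{ij}$ is an integer.

By tame non-abelian Hodge theory [Si, BiB], $M_B$ is homeomorphic to the moduli space of polystable parabolic Higgs bundles of parabolic degree zero with weights $\alpha^0$, whose graded residues are semisimple with eigenvalues $\xi_{ij}$. Two eigenvalues at $p_i$ with the same weight have different $\xi_{ij}$. We may therefore refine the flags uniquely, using the ordered eigenspaces. This identifies these objects with $\xi$-Higgs bundles of type $(r,d,\mu)$.

Let $E'$ be a nonzero proper invariant subbundle of such a bundle, with multiplicities $\mu'$. The residue theorem gives $\sum\mu'_{ij}\xi_{ij}=0$. If $E'$ had parabolic degree zero for $\alpha^0$, then $\prod\lambda_{ij}^{\mu'_{ij}}=1$, contradicting genericity. The same argument applied to $\mu/e$ shows that $e=\gcd(r,d,\mu_{ij})$ equals one.

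The parabolic degrees of subbundles lie in finitely many cosets of $\mathbb Z$, so those of nonzero proper invariant subbundles are bounded away from zero. We can thus replace $\alpha^0$ by nearby strictly increasing generic weights without changing the stable objects. The result follows from Theorem 4.2. ∎

## 5. Tautological generation

In this section, we prove Theorem 1.2 (2). We first treat general $\xi$, for which $M_\xi$ is an open subset of a moduli space of sheaves on a projective surface.

### 5.1. The spectral surface

Call $\xi\in\mathfrak t$ *general* if it satisfies the following two conditions.

- For each $i$, the numbers $\xi_{ij}$ are distinct.
- If $0\le\mu'\le\mu$ and $\sum\mu'_{ij}\xi_{ij}=0$, then $\mu'$ is proportional to $\mu$.

These conditions exclude finitely many proper subspaces of $\mathfrak t$. Fix a general $\xi$. We recall the construction of [DDP].

Let $P$ be the ruled surface obtained from $\mathrm{Tot}(L)$ by adding a section $\Sigma$ at infinity. Let $b\colon S\to P$ be the blow-up of the points $(p_i,\xi_{ij})$, with exceptional curves $e_{ij}$. Denote the projection by $\varpi\colon S\to C$. Let $S^\circ\subset S$ be the complement of $\Sigma$ and of the strict transforms of the fibers over the $p_i$.

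If $z$ is a local coordinate at $p_i$, then near that fiber

$$S^\circ=\Big\{(z,y,w)\ \Big|\ zw=\prod_j(y-\xi_{ij})\Big\}.\tag{5.1}$$

So $S^\circ$ is affine over $C$. The canonical logarithmic two-form on $\mathrm{Tot}(L)$, locally $dy\wedge dz/z$, trivializes $\omega_{S^\circ}$.

By (5.1), a pure one-dimensional sheaf $\mathcal E$ on $S^\circ$ with proper support is the same as a vector bundle $E=\varpi_*\mathcal E$ with a Higgs field satisfying $\prod_j(\mathrm{Res}_{p_i}\theta-\xi_{ij})=0$ for all $i$. The eigenspaces of the residues determine the flags, so this is the same as a $\xi$-Higgs bundle. The correspondence also holds in flat families. Under it, $\mathrm{gr}_{ij}E$ is the direct image of $\mathcal E|_{e_{ij}}$.

**Lemma 5.1.** *For a family of $\xi$-Higgs bundles, we have in K-theory*

$$[\mathcal E]=[\varpi^*E]-[\varpi^*(E\otimes L^{-1})(-\Sigma)]-\sum_{i,j}[\mathcal O_{e_{ij}}(-1)\boxtimes\mathrm{gr}_{ij}E].\tag{5.2}$$

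*A $\xi$-Higgs bundle of type $\tau$ is stable if and only if $\mathcal E$ is Gieseker stable, for any polarization of $S$.*

*Proof.* The sheaf $Rb_*\mathcal E=b_*\mathcal E$ is the usual spectral sheaf of $(E,\theta)$. Its standard resolution gives the first two terms of (5.2). The blow-up formula gives a triangle

$$Lb^*b_*\mathcal E\to\mathcal E\to\bigoplus\mathcal O_{e_{ij}}(-1)\boxtimes V_{ij},\qquad V_{ij}^\vee=R\mathrm{Hom}(\mathcal E,\mathcal O_{e_{ij}}(-1)).$$

The derived restriction of $\mathcal E$ to $e_{ij}$ is a sheaf with finite support in $e_{ij}\cap S^\circ\cong\mathbb A^1$. Serre duality on $e_{ij}$ then gives $V_{ij}\cong\mathrm{gr}_{ij}E[1]$. This proves (5.2).

Saturated subsheaves of $\mathcal E$ correspond to invariant subbundles $E'\subset E$. If $E'$ has type $(r',d',\mu')$, the residue theorem and the generality of $\xi$ give $\mu'=(r'/r)\mu$. By (5.2), the curve class of $E'$ is $r'/r$ times that of $E$. So both stability conditions reduce to $d'/r'<d/r$. ∎

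**Corollary 5.2.** *For arbitrary $\xi\in\mathfrak t$, the ring $H^*(M_\xi)$ with its Hodge structure is independent of $\xi$ and of the generic weights. It depends on $d$ only modulo $\gcd(r,\mu_{ij})$.*

*Proof.* By Theorem 4.2, every $H^*(M_\xi)$ is isomorphic to $H^*(M_0)$, so we may take $\xi$ general. Then $M_\xi$ does not depend on the weights. Tensoring spectral sheaves with a line bundle on $S$ preserves stability, because the curve classes of all their subsheaves are proportional. The exceptional curves and the fiber class change $d$ by $\mu_{ij}$ and by $r$. ∎

### 5.2. Proof of generation

We use the following result of Markman; see also [Ma2] for its use with integer coefficients.

**Lemma 5.3** ([Ma1, Lemma 4]). *Let $V_{-1}\xrightarrow{u}V_0\xrightarrow{v}V_1$ be a complex of vector bundles on a smooth variety, with $u$ injective as a map of sheaves. Let $Z$ be a smooth closed subvariety of pure even codimension $m\ge2$. Suppose that $\operatorname{coker}v$ and $\operatorname{coker}u^\vee$ are line bundles on $Z$, and that $V_0-V_{-1}-V_1$ has rank $m-2$. Then*

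$$c_m(V_0-V_{-1}-V_1)=[Z].$$

**Theorem 5.4.** *For every $\xi\in\mathfrak t$, the map $f^*\colon H^*(\mathfrak P(\tau))\to H^*(M_\xi)$ is surjective.*

*Proof.* The map $f$ extends to the family $N$. By Theorem 4.2, the statement for $M_\xi$ is equivalent to the statement for $M_0$. It thus suffices to prove it for one general $\xi$. Write $M=M_\xi$ and assume that it is nonempty. After tensoring with a line bundle on $C$, we may assume $\chi:=d+r(1-g)\neq0$.

Let $\beta$ be the curve class of the spectral sheaves. It has intersection $r$ with a fiber and $\mu_{ij}$ with $e_{ij}$. By (2.2), some divisor $A$ on $S$ satisfies $A\cdot\beta\equiv1\pmod\chi$. Adding a large multiple of $|\chi|$ times an ample divisor, we may take $A$ ample.

The Hilbert polynomial $(A\cdot\beta)t+\chi$ has coprime coefficients. So the $A$-stable sheaves with this Hilbert polynomial have a fine projective moduli space $\overline M$ [HL, Sections 4.3 and 4.6]. By Lemma 5.1, $M$ is open in $\overline M$. Choose a projective resolution $\widetilde M$ of its closure which is an isomorphism over $M$. Let $\mathcal F$ be the induced family of stable sheaves over $\widetilde M$, and let $\mathcal E$ be the spectral sheaf of the universal family over $M$.

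Since $\omega_S$ is trivial on $S^\circ$, we have

$$\operatorname{Ext}^2(\mathcal E_x,\mathcal F_y)\cong\operatorname{Hom}(\mathcal F_y,\mathcal E_x)^\vee,\qquad x\in M,\ y\in\widetilde M .\tag{5.3}$$

The variety $M$ has pure dimension $m=\beta^2+2$, which is even because $\omega_S\cdot\beta=0$. If $m=0$, then $\chi(\mathcal E_x,\mathcal E_{x'})=2$ for all $x,x'\in M$. Then (5.3) shows that $M$ is a single point, and there is nothing to prove. So assume $m\ge2$.

Represent $R\mathrm{Hom}_S(\mathcal E,\mathcal F)[1]$ on $M\times\widetilde M$ by a complex of vector bundles $V_{-1}\to V_0\to V_1$. Let $Z$ be the graph of $M\hookrightarrow\widetilde M$. It is the equalizer of the two maps to $\overline M$.

Off $Z$ the first differential is injective on fibers, so it is injective as a map of sheaves. By relative Serre duality, the dual complex computes $R\mathrm{Hom}_S(\mathcal F,\mathcal E)[1]$. Applying Lemma 2.1 to both complexes verifies the hypotheses on the cokernels in Lemma 5.3. The rank is $\beta^2=m-2$. Hence

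$$[Z]=c_m\big(-[R\mathrm{Hom}_S(\mathcal E,\mathcal F)]\big).$$

The right side of (5.2) involves only the parabolic bundle $E$. So there is a class $c\in H^{2m}(\mathfrak P(\tau)\times\widetilde M)$ with $[Z]=(f\times\mathrm{id})^*c$. For $\gamma\in H^*(\widetilde M)$, we obtain

$$\gamma|_M=\mathrm{pr}_{1*}\big([Z]\cup\mathrm{pr}_2^*\gamma\big)=f^*\,\mathrm{pr}_{1*}\big(c\cup\mathrm{pr}_2^*\gamma\big).$$

By Theorem 4.2 and Lemma 4.1, every class on $M$ has the form $\gamma|_M$. ∎

## 6. Hodge lattices and tilting modules

In this section, we prove Corollary 1.3. We assume that $g\ge1$ and that the Hodge group of $H_{\mathbb Q}$ is $\mathrm{Sp}(H_{\mathbb Q})$. This holds for a very general curve. Let $G=\mathrm{Sp}(H)$, a split reductive group scheme over $\mathbb Z$.

A $G$-module over a field is *tilting* if it has both a good filtration and a Weyl filtration. We use the following facts.

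- The exterior powers of the standard module are tilting in every characteristic [Do, Appendix A].
- Tensor products and direct summands of tilting modules are tilting [Ja, II.E].
- A tilting module is determined by its character [Ja, II.E].
- If the characters of tilting modules $T$, $T'$ have coefficients $t_\lambda$, $t'_\lambda$ in the basis of Weyl characters, then $\dim\operatorname{Hom}_G(T,T')=\sum_\lambda t_\lambda t'_\lambda$ [Ja, II.4.13 and II.4.16].

**Theorem 6.1.** *Let $T=H^n(M_\xi)$.*

*(1) The action of the Hodge group makes $T$ a $G$-module, and $T\otimes\mathbb F_p$ is tilting for every prime $p$.*

*(2) Let $T'$ be the $n$-th cohomology of another such moduli space on $C$, and suppose that $T_{\mathbb Q}\cong T'_{\mathbb Q}$ as Hodge structures. Then for every prime $p$ there is an injective morphism of integral Hodge structures $T\to T'$ with finite cokernel of order prime to $p$.*

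*Proof.* (1) By Theorem 4.2, $T$ is the image of an idempotent Hodge endomorphism of a direct sum of lattices (1.1). This idempotent commutes with the Hodge group $G_{\mathbb Q}$. It therefore commutes with $G$, which is flat over $\mathbb Z$. So $T\otimes\mathbb F_p$ is a direct summand of a sum of tensor products of exterior powers, and it is tilting.

(2) The modules $T$ and $T'$ have the same character, so their reductions modulo $p$ are isomorphic. The lattice $\operatorname{Hom}_G(T,T')$ is saturated in $\operatorname{Hom}_{\mathbb Z}(T,T')$. Hence the map

$$\operatorname{Hom}_G(T,T')\otimes\mathbb F_p\to\operatorname{Hom}_G(T\otimes\mathbb F_p,T'\otimes\mathbb F_p)$$

is injective. Both sides have dimension $\sum t_\lambda^2$, so it is bijective.

Lift an isomorphism modulo $p$ to an element of $\operatorname{Hom}_G(T,T')$. Its determinant is prime to $p$. It is a morphism of Hodge structures, because it commutes with the Hodge group and both lattices have weight $n$. ∎

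**Remark 6.2.** For $k=0$ and $g\geq 2$, the rational Hodge structure of $M_0$ is independent of the degree $d$ coprime to $r$; see for example [HP]. Theorem 6.1 gives the same independence over each $\mathbb Z_{(p)}$. Lattices which are isomorphic at every prime need not be isomorphic over $\mathbb Z$, and we have not proved that a global isomorphism exists.

## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[Be] A. Beauville, *Sur la cohomologie de certains espaces de modules de fibrés vectoriels*, in Geometry and Analysis (Bombay, 1992), 1995.

[BiB] O. Biquard and P. Boalch, *Wild non-abelian Hodge theory on curves*, Compos. Math. 140 (2004).

[DDP] D.-E. Diaconescu, R. Donagi and T. Pantev, *BPS states, torus links and wild character varieties*, Comm. Math. Phys. 359 (2018).

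[Do] S. Donkin, *On tilting modules and invariants for algebraic groups*, in Finite-Dimensional Algebras and Related Topics, Kluwer, 1994.

[ES] G. Ellingsrud and S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$*, J. Reine Angew. Math. 441 (1993).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GS] M. Groechenig and S. Shen, *Complex K-theory of moduli spaces of Higgs bundles*, arXiv:2212.10695.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

[HLR] T. Hausel, E. Letellier and F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. 160 (2011).

[HP] V. Hoskins and S. Pepin Lehalleur, *Motivic mirror symmetry and $\chi$-independence for Higgs bundles in arbitrary characteristic*, arXiv:2205.15393.

[HR] T. Hausel and F. Rodriguez-Villegas, *Cohomology of large semiprojective hyperkähler varieties*, Astérisque 370 (2015).

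[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[LL] J. C. Lee and S. Lee, *Generators for the cohomology of the moduli space of irregular parabolic Higgs bundles*, preprint, 2024.

[Ma1] E. Markman, *Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces*, J. Reine Angew. Math. 544 (2002).

[Ma2] E. Markman, *Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces*, Adv. Math. 208 (2007).

[Me] A. Mellit, *Poincaré polynomials of character varieties, Macdonald polynomials and affine Springer fibers*, Ann. of Math. 192 (2020).

[MN] K. McGerty and T. Nevins, *Kirwan surjectivity for quiver varieties*, Invent. Math. 212 (2018).

[Na] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

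[Y1] K. Yokogawa, *Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves*, J. Math. Kyoto Univ. 33 (1993).

[Y2] K. Yokogawa, *Infinitesimal deformation of parabolic Higgs sheaves*, Internat. J. Math. 6 (1995).
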